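\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tb}{\overline{\theta}}

\begin{document}

\title{Asymptotic values of nonexpansive stochastic control systems with recursive cost: a sharp condition and a representation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
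Let $V_\lambda$ be the value function of a nonexpansive stochastic control problem whose cost is given by an infinite horizon BSDE with discount factor $\lambda$. Li and Zhao proved that $\lambda V_\lambda$ converges as $\lambda\to0$ if the Hamiltonian is radially monotone. They represented the limit for drivers $\psi_1(x,u)+g(z)$ with $g$ concave and positively homogeneous. We remove radial monotonicity and determine exactly which Lipschitz functions $g$ allow this: the limit exists for every nonexpansive system if and only if $g(z+z')\ge g(z)+g_\infty(z')$ for all $z,z'$, where $g_\infty$ is the recession function of $g$. All concave functions satisfy this condition, while $g(z)=|z|$ does not. Sufficiency holds also for drivers which are not of separated form, and it comes with an explicit formula for the limit. Under radial monotonicity we extend the formula of Li and Zhao to all positively homogeneous $g$, without concavity.
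\end{abstract}

\noindent\textbf{Keywords.} Nonexpansivity; limit value; BSDE; $g$-expectation; recession function.

\noindent\textbf{AMS Subject classification:} 60H10; 93E20; 49L25

\section{Introduction}

We consider a controlled diffusion
\begin{equation}\label{sde}
dX_t^{x,u}=b(X_t^{x,u},u_t)dt+\sigma(X_t^{x,u},u_t)dW_t,\quad t\ge0,\qquad X_0^{x,u}=x,
\end{equation}
which leaves a compact set $\tb\subset\R^N$ invariant. For $\lambda>0$, the cost of a control $u\in\cU$ is given by the bounded solution $\overline Y=\overline Y^{\lambda,x,u}$ of the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
\overline Y_t=\overline Y_T+\int_t^T\big(\psi(X_s^{x,u},\overline Z_s,u_s)-\lambda\overline Y_s\big)ds-\int_t^T\overline Z_sdW_s,\quad 0\le t\le T<\infty,
\end{equation}
and the value function is
\begin{equation}\label{value}
V_\lambda(x):=\inf_{u\in\cU}\overline Y_0^{\lambda,x,u}.
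\end{equation}
The question is whether $\lambda V_\lambda$ converges as $\lambda\to0$, and to what. No ergodicity is assumed, so the limit may depend on $x$.

When $\psi$ does not depend on $z$, the answer is known. Quincampoix and Renault \cite{QR} obtained a limit value for deterministic systems under a nonexpansivity condition, and Buckdahn, Goreac and Quincampoix \cite{BGQ} treated diffusions. Buckdahn, Li, Quincampoix and Renault \cite{BLQR} showed that the Abel and Ces\`aro values have at most one uniform accumulation point, and they represented it.

For drivers depending on $z$, the closest work is that of Li and Zhao \cite{LZ}. They adapted nonexpansivity to \eqref{bsde} and proved convergence when the Hamiltonian $H$ of the problem is radially monotone, a hypothesis which goes back to Cannarsa and Quincampoix \cite{CQ}. If moreover $\psi=\psi_1(x,u)+g(z)$, with $g$ concave and positively homogeneous, their Theorem 4.2 gives the limit as
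\begin{equation}\label{LZformula}
w_0(x)=\inf_{t\ge0,\,u\in\cU}\varepsilon^g\big[\min_{v\in U}\psi(X_t^{x,u},0,v)\big],
\end{equation}
where $\varepsilon^g$ is Peng's $g$-expectation \cite{Pg}. For more general drivers they obtain an upper bound. The extension to games by Buckdahn, Li and Zhao \cite{BLZ} also relies on radial monotonicity. This hypothesis is restrictive: it fails as soon as the diffusion is uniformly nondegenerate at one point, and even for the system $\dot x=-x$. On the other hand, a driver which is not concave in $z$ hides a second, maximizing player, and discounted values of games can oscillate, as shown by Vigeral \cite{V} and Ziliotto \cite{Z}. It is therefore not clear whether nonexpansivity alone gives a limit.

We show that it does not, and we find the exact condition. Let
\[
\psi_\infty(z,u):=\limsup_{l\to+\infty}\frac{\psi(x,lz,u)}{l}
\]
be the recession function of the driver. The condition is
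\begin{equation}\label{R}
\psi(x,z+z',u)\ge\psi(x,z,u)+\psi_\infty(z',u),\qquad x\in\tb,\ z,z'\in\R^d,\ u\in U.\tag{R}
\end{equation}
It holds whenever $\psi$ is concave in $z$, and for many other drivers. Under nonexpansivity and \eqref{R} we prove that $\lambda V_\lambda$ converges uniformly to
\begin{equation}\label{formula}
w_0(x)=\sup_{\varphi\in C^2(\R^N)}\ \inf_{t\ge0,\,u\in\cU}\cE^u\big[-H(\cdot,D\varphi,D^2\varphi)(X_t^{x,u})\big],
\end{equation}
where $\cE^u$ is the $g$-expectation generated by $\psi_\infty(\cdot,u_s)$ (Theorem \ref{th:main}). Under radial monotonicity the supremum is attained at $\varphi=0$, which gives back \eqref{LZformula}. Conversely, for \emph{every} Lipschitz $g$ violating \eqref{R} we construct a nonexpansive system with driver $\psi_1(x,u)+g(z)$ for which $\lambda V_\lambda$ has no limit (Theorem \ref{th:sharp}). We also prove that \eqref{LZformula} remains true without concavity if radial monotonicity is kept (Theorem \ref{th:rest}). Thus, for positively homogeneous $g$, the limit exists under either one of the two hypotheses, concavity and radial monotonicity, but one cannot drop both.

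The sup-inf shape of \eqref{formula} has predecessors for $z$-independent costs in \cite{QR} and in the dual linear programs of Borkar and Gaitsgory \cite{BG}. To prove it we need smooth approximate subsolutions of a nonconvex equation. We obtain them from Krylov's shaking of the coefficients \cite{K}, with the usual mollification replaced by an exponential one of Hopf--Cole type. The counterexample borrows from \cite{V} the idea of data which oscillate as an action tends to zero. Here, however, the opponent acts only through the given function $g$, and nonexpansivity has to be preserved.

Section 2 contains the assumptions and the known facts that we use. Section 3 compares $V_\lambda$ with smooth test functions. The convergence theorems are proved in Section 4, and the necessity of the conditions in Section 5. The Appendix checks that the counterexample satisfies the assumptions.

\section{Preliminaries}

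Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$, let $U$ be a compact metric space, and let $\cU$ be the set of progressively measurable $U$-valued processes. Gradients and the variable $z\in\R^d$ are row vectors. Our assumptions are those of \cite{LZ}, whose results we quote with the numbering of the arXiv version.

\begin{itemize}
\item[(H1)] The maps $b:\R^N\times U\to\R^N$ and $\sigma:\R^N\times U\to\R^{N\times d}$ are uniformly continuous, and Lipschitz in $x$ uniformly in $u$.
\item[(H2)] The map $\psi:\R^N\times\R^d\times U\to\R$ is continuous, $|\psi(x,0,u)|\le M$, and
\[
|\psi(x,z,u)-\psi(x',z',u)|\le K_x|x-x'|+K_z|z-z'|.
\]
\item[(H3)] (Nonexpansivity.) There is $\overline c_0>0$ such that for all $x,x'\in\R^N$ and $u\in U$ some $v\in U$ satisfies
\begin{gather*}
\langle x-x',b(x,u)-b(x',v)\rangle+\tfrac12|\sigma(x,u)-\sigma(x',v)|^2+K_z|\sigma(x,u)-\sigma(x',v)||x-x'|\le0,\\
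|\psi(x,z,u)-\psi(x',z,v)|\le\overline c_0|x-x'|\quad\text{for all }z\in\R^d.
\end{gather*}
\end{itemize}
Throughout, (H1) and (H2) are in force, and $\theta$ is a nonempty bounded open set such that $X_t^{x,u}\in\tb$ for all $x\in\tb$, $u\in\cU$ and $t\ge0$. We write $\|\cdot\|$ for the supremum norm on $\tb$, and $X$ for $X^{x,u}$ when no confusion can arise.

By \cite[Proposition 2.1]{LZ}, BSDE \eqref{bsde} has a unique solution with $\overline Y$ bounded, and $|\overline Y|\le M/\lambda$. Hence $w_\lambda:=\lambda V_\lambda$ satisfies $|w_\lambda|\le M$.

\begin{lemma}[{\cite[Lemma 2.2]{LZ}}]\label{l:lip}
Under (H3), $|w_\lambda(x)-w_\lambda(x')|\le\overline c_0|x-x'|$ for all $x,x'\in\tb$ and $\lambda>0$. In particular, $(w_\lambda)_{\lambda>0}$ is relatively compact in $C(\tb)$.
\end{lemma}

We recall the linearization of BSDEs (see \cite{EPQ}). Let $\lambda\ge0$, let $f(s,z)$ be $K_z$-Lipschitz in $z$, and suppose that on $[0,t]$, with square integrable data,
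\[
dY_s=-(f(s,Z_s)-\lambda Y_s)ds+Z_sdW_s,\qquad dY'_s=-(f'_s-\lambda Y'_s)ds+Z'_sdW_s.
\]
Then there is a probability $\mathbb Q$, given by a Girsanov kernel bounded by $K_z$, such that
\begin{equation}\label{lin}
Y_r-Y'_r=\EQ\Big[e^{-\lambda(t-r)}(Y_t-Y'_t)+\int_r^te^{-\lambda(s-r)}\big(f(s,Z'_s)-f'_s\big)ds\,\Big|\,\cF_r\Big],\quad r\le t.
\end{equation}
This contains the comparison theorem. Uniformly over all such $\mathbb Q$, all $x\in\tb$ and all $u\in\cU$,
\begin{equation}\label{est}
\EQ|\eta|\le e^{K_z^2t/2}\|\eta\|_{L^2}\ \ (\eta\in L^2(\cF_t)),\qquad
\EQ\big[|X_t-X_r|\,\big|\,\cF_r\big]\le C\sqrt{t-r}\ \ (0\le t-r\le1).
\end{equation}

For $\lambda\ge0$, let $G_{r,t}^{\lambda,x,u}[\eta]$ be the value at time $r$ of the solution of the BSDE with driver $\psi(X_s^{x,u},z,u_s)-\lambda y$ and terminal value $\eta$ at time $t$. Put
\[
\cT_t^\lambda f(x):=\inf_{u\in\cU}G_{0,t}^{\lambda,x,u}[f(X_t^{x,u})].
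\]
The finite horizon dynamic programming principle \cite{P,BL} says that $\cT^\lambda_t$ preserves bounded Lipschitz functions on $\R^N$ and that $\cT^\lambda_{t+s}=\cT^\lambda_t\cT^\lambda_s$ on them. By \eqref{lin}, $\cT_t^\lambda$ is monotone and nonexpansive for the supremum norm. So the semigroup property extends to bounded uniformly continuous functions and, by invariance, to $C(\tb)$.

\begin{lemma}\label{l:dpp}
Let $\lambda>0$.

{\rm(i)} $V_\lambda$ is bounded and uniformly continuous on $\R^N$, and $V_\lambda=\cT_t^\lambda V_\lambda$ for all $t\ge0$. This does not require an invariant set.

{\rm(ii)} There is a function $\omega_\lambda$ with $\omega_\lambda(0+)=0$ such that, for all $x\in\tb$ and $u\in\cU$,
\[
\big|G_{r,t}^{\lambda,x,u}[V_\lambda(X_t)]-V_\lambda(X_r)\big|\le\omega_\lambda(t-r).
\]
\end{lemma}

\begin{proof}
Since $\overline Y_0=G_{0,T}^{\lambda,x,u}[\overline Y_T]$, formula \eqref{lin} gives $|V_\lambda-\cT_T^\lambda0|\le Me^{-\lambda T}/\lambda$ on $\R^N$. Letting $T\to\infty$ in $\cT_{t+T}^\lambda0=\cT_t^\lambda\cT_T^\lambda0$ proves (i). By \eqref{lin} with $Y'=0$, the left side of (ii) is at most $2M(t-r)+\EQ[|V_\lambda(X_t)-V_\lambda(X_r)|\,|\,\cF_r]$. We conclude by \eqref{est} and (i).
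\end{proof}

\section{Smooth test functions for the Hamilton--Jacobi--Bellman equation}

The Hamiltonian of the problem is
\[
H(x,p,A):=\max_{v\in U}\big\{-p\,b(x,v)-\tfrac12{\rm tr}(\sigma\sigma^*(x,v)A)-\psi(x,p\sigma(x,v),v)\big\}.
\]
For $\varphi\in C^2(\R^N)$ and $v\in U$ we set
\[
\cL^v\varphi:=D\varphi\,b(\cdot,v)+\tfrac12{\rm tr}(\sigma\sigma^*(\cdot,v)D^2\varphi),\qquad
\cA^v\varphi:=\cL^v\varphi+\psi(\cdot,D\varphi\,\sigma(\cdot,v),v),
\]
and
\[
h_\varphi:=\min_{v\in U}\cA^v\varphi=-H(\cdot,D\varphi,D^2\varphi),\qquad m:=h_0=\min_{v\in U}\psi(\cdot,0,v).
\]
It\^o's formula and \eqref{lin} with $Y'=\varphi(X)$ give, for $x\in\tb$,
\begin{equation}\label{ito}
G_{0,t}^{\lambda,x,u}[\eta]-\varphi(x)=\EQ\Big[e^{-\lambda t}(\eta-\varphi(X_t))+\int_0^te^{-\lambda s}(\cA^{u_s}\varphi-\lambda\varphi)(X_s)ds\Big].
\end{equation}

\begin{lemma}\label{l:ver}
For all $\varphi\in C^2(\R^N)$, $\lambda>0$ and $x\in\tb$,
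\[
\min_{\tb}(h_\varphi-\lambda\varphi)\le w_\lambda(x)-\lambda\varphi(x)\le\max_{\tb}(h_\varphi-\lambda\varphi).
\]
\end{lemma}

\begin{proof}
For the lower bound take $\eta=\overline Y_t^{\lambda,x,u}$ in \eqref{ito}, let $t\to\infty$, and minimize over $u$. For the upper bound let $c$ be the maximum of $V_\lambda-\varphi$ on $\tb$, attained at $\bar x$. Lemma \ref{l:dpp}(i) and \eqref{ito}, for a constant control $v$ and $X=X^{\bar x,v}$, give
\[
(1-e^{-\lambda t})c\le\EQ\int_0^te^{-\lambda s}(\cA^v\varphi-\lambda\varphi)(X_s)ds.
\]
Dividing by $t$ and letting $t\to0$, we get $\lambda c\le(\cA^v\varphi-\lambda\varphi)(\bar x)$ for every $v\in U$.
\end{proof}

The next result requires no convexity of $H$.

\begin{proposition}\label{p:smooth}
For all $\lambda,\epsilon>0$ there is $\varphi\in C^\infty(\R^N)$ such that $h_\varphi\ge w_\lambda-\epsilon$ on $\tb$.
\end{proposition}

\begin{proof}
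\textbf{Step 1.} For $\delta>0$, let $V^\delta$ be the value function \eqref{value} of the problem with controls $(v,a)\in U\times\{|a|\le\delta\}$ and coefficients $b(x+a,v)$, $\sigma(x+a,v)$, $\psi(x+a,z,v)$. Lemma \ref{l:dpp}(i) applies to it. Let $|a|\le\delta$. A trajectory of this system which starts from $x-a$, under a control with first component $u$, stays within $C_T\delta$ of $X^{x,u}$ in $L^2$ on $[0,T]$. By \eqref{lin} and \eqref{est},
\[
|V^\delta(x-a)-V_\lambda(x)|\le C'_T\delta+2Me^{-\lambda T}/\lambda,\qquad x\in\R^N,\ |a|\le\delta.
\]
We choose $T$ and then $\delta$ so that the right side is at most $\epsilon/(4\lambda)$. We fix $k>0$ with $K_z^2/k\le\epsilon$ and a smooth probability density $\nu$ supported in $\{|a|\le\delta\}$, and we define
\[
\varphi(x):=\frac1k\log\int e^{kV^\delta(x-a)}\nu(a)da.
\]

\textbf{Step 2.} Fix $x\in\tb$ and $v\in U$, and put $X=X^{x,v}$ and $\zeta=D\varphi(x)\sigma(x,v)$. The process $X-a$ is the trajectory of the new system from $x-a$ under the constant control $(v,a)$. Let $Y_r^a:=G_{r,t}^{\lambda,x,v}[V^\delta(X_t-a)]$, with martingale integrand $Z^a$. Then $|Y^a|\le M/\lambda$, and $V^\delta(x-a)\le Y_0^a$ by Lemma \ref{l:dpp}(i). By Step 1 and Lemma \ref{l:dpp}(ii), for all $t$ below a threshold independent of $a$,
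\[
\lambda Y_r^a\ge w_\lambda(X_r)-\epsilon/2,\qquad r\le t.
\]
Introduce the process
\[
\Xi_r:=-\zeta W_r+\int_0^r\big(\psi(X_s,\zeta,v)-w_\lambda(X_s)+\epsilon\big)ds,
\]
which does not depend on $a$. The drift of $e^{k(Y^a+\Xi)}$, divided by $ke^{k(Y^a+\Xi)}$, equals
\begin{multline*}
\psi(X,\zeta,v)-\psi(X,Z^a,v)+\lambda Y^a-w_\lambda(X)+\epsilon+\tfrac k2|Z^a-\zeta|^2\\
\ge\tfrac\epsilon2-K_z|Z^a-\zeta|+\tfrac k2|Z^a-\zeta|^2\ge\tfrac\epsilon2-\tfrac{K_z^2}{2k}\ge0.
\end{multline*}
The supremum of $e^{k(Y^a+\Xi)}$ over $[0,t]$ is integrable, so this process is a submartingale. Hence $e^{kV^\delta(x-a)}\le\E[e^{kV^\delta(X_t-a)+k\Xi_t}]$. Integrating against $\nu$, we obtain
\[
e^{k\varphi(x)}\le\E\big[e^{k(\varphi(X_t)+\Xi_t)}\big]\quad\text{for all small }t.
\]
The two sides agree at $t=0$, so the derivative of the right side at $t=0$ is nonnegative. By It\^o's formula this means
\[
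\cL^v\varphi(x)+\psi(x,\zeta,v)-w_\lambda(x)+\epsilon+\tfrac k2|D\varphi(x)\sigma(x,v)-\zeta|^2\ge0.
\]
By the choice of $\zeta$, this is $\cA^v\varphi(x)\ge w_\lambda(x)-\epsilon$.
\end{proof}

\section{Convergence and representation of the limit value}

By (H2), the recession function $\psi_\infty$ does not depend on $x$. It is Borel measurable, $K_z$-Lipschitz and positively homogeneous in $z$, and $\psi_\infty(0,u)=0$. Besides \eqref{R} we use its special case
\begin{equation}\label{R0}
\psi(x,z,u)\ge\psi(x,0,u)+\psi_\infty(z,u),\qquad x\in\tb,\ z\in\R^d,\ u\in U.\tag{R$_0$}
\end{equation}
Replacing $z$ by $lz$ shows that under \eqref{R0} the upper limit defining $\psi_\infty$ is a limit. Scaling both $z$ and $z'$ shows that under \eqref{R} the function $\psi_\infty(\cdot,u)$ is superadditive.

\begin{remark}\label{r:ex}
If $\psi$ is concave in $z$, then $(\psi(x,z+lz',u)-\psi(x,z,u))/l$ decreases to $\psi_\infty(z',u)$ as $l\to\infty$, so \eqref{R} holds. It also holds for every $K$-Lipschitz $g$ with $g(z)/|z|\to-K$ as $|z|\to\infty$, such as the nonconcave function $-\big||z|-1\big|$. A positively homogeneous $g$ always satisfies \eqref{R0}, and it satisfies \eqref{R} if and only if it is concave. A convex $g$ satisfies \eqref{R} only if it is affine, and a bounded $g$ only if it is constant.
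\end{remark}

For $u\in\cU$ and $\eta\in L^2(\cF_t)$ let $\cE^u[\eta]:=Y_0$, where
\[
Y_r=\eta+\int_r^t\psi_\infty(Z_s,u_s)ds-\int_r^tZ_sdW_s,\qquad r\in[0,t].
\]
This value does not depend on the choice of $t$. The functional $\cE^u$ is monotone, positively homogeneous and Lipschitz on $L^2(\cF_t)$, and it commutes with the addition of constants. Under \eqref{R}, the comparison theorem gives
\begin{equation}\label{super}
\cE^u[\eta+\eta']\ge\cE^u[\eta]+\cE^u[\eta'],\qquad G_{0,t}^{0,x,u}[\eta+\eta']\ge G_{0,t}^{0,x,u}[\eta]+\cE^u[\eta'].
\end{equation}
For $f\in C(\tb)$ and $x\in\tb$ we put
\[
S_tf(x):=\inf_{u\in\cU}\cE^u[f(X_t^{x,u})].
\]
An \emph{accumulation point} will mean a uniform limit on $\tb$ of a sequence $w_{\lambda_n}$ with $\lambda_n\to0$.

\begin{lemma}\label{l:sub}
Under \eqref{R0}, every accumulation point $w$ satisfies $w\le S_tw$ for all $t\ge0$.
\end{lemma}

\begin{proof}
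Fix $x\in\tb$, $u\in\cU$ and $t$, and let $(Y',Z')$ be the solution defining $\cE^u[w(X_t)]$; note that $|Y'|\le M$. The process $\lambda G_{\cdot,t}^{\lambda,x,u}[V_\lambda(X_t)]$ solves the BSDE with driver $\lambda\psi(X_s,z/\lambda,u_s)-\lambda y$ and terminal value $w_\lambda(X_t)$. By Lemma \ref{l:dpp}(i), \eqref{lin} and \eqref{est},
\[
w_\lambda(x)-Y'_0\le\|w_\lambda-w\|+\lambda Mt+e^{K_z^2t/2}\Big\|\int_0^t\big|\lambda\psi(X_s,Z'_s/\lambda,u_s)-\psi_\infty(Z'_s,u_s)\big|ds\Big\|_{L^2}.
\]
The integrand tends to $0$ with $\lambda$ and is bounded by $\lambda M+2K_z|Z'_s|$. Letting $\lambda=\lambda_n\to0$ gives $w(x)\le\cE^u[w(X_t)]$.
\end{proof}

\begin{lemma}\label{l:key}
Let $\varphi\in C^2(\R^N)$. Suppose that \eqref{R} holds, or that $\varphi=0$ and \eqref{R0} holds. Then, for $x\in\tb$, $u\in\cU$ and $\eta\in L^2(\cF_t)$,
\[
G_{0,t}^{\lambda,x,u}[\eta]-\varphi(x)\ge\cE^u\Big[e^{-\lambda t}(\eta-\varphi(X_t))+\int_0^te^{-\lambda s}(h_\varphi-\lambda\varphi)(X_s)ds\Big].
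\]
\end{lemma}

\begin{proof}
Let $(Y,Z)$ be the solution defining the left side, and let $\zeta_s=D\varphi(X_s)\sigma(X_s,u_s)$. Set
\[
\widehat Y_s=e^{-\lambda s}(Y_s-\varphi(X_s))+\int_0^se^{-\lambda r}(h_\varphi-\lambda\varphi)(X_r)dr,\qquad\widehat Z_s=e^{-\lambda s}(Z_s-\zeta_s).
\]
Then $d\widehat Y_s=-f'_sds+\widehat Z_sdW_s$, where
\begin{align*}
f'_s&=e^{-\lambda s}\big(\psi(X_s,Z_s,u_s)+\cL^{u_s}\varphi(X_s)-h_\varphi(X_s)\big)\\
&\ge e^{-\lambda s}\big(\psi(X_s,Z_s,u_s)-\psi(X_s,\zeta_s,u_s)\big)\ge\psi_\infty(\widehat Z_s,u_s).
\end{align*}
By comparison, $\widehat Y_0\ge\cE^u[\widehat Y_t]$.
\end{proof}

\begin{theorem}\label{th:main}
Assume (H1), (H2) and \eqref{R}. Then the only possible accumulation point of $(\lambda V_\lambda)$ is
\[
w_0(x):=\sup_{\varphi\in C^2(\R^N)}\ \inf_{t\ge0,\,u\in\cU}\cE^u\big[h_\varphi(X_t^{x,u})\big],\qquad x\in\tb.
\]
If (H3) also holds, or more generally if $(\lambda V_\lambda)_{0<\lambda\le1}$ is equicontinuous on $\tb$, then $\lambda V_\lambda\to w_0$ uniformly on $\tb$ as $\lambda\to0$.
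\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that $\liminf_{\lambda\to0}w_\lambda\ge w_0$. Fix $\varphi\in C^2(\R^N)$, $x\in\tb$ and $u\in\cU$. Lemma \ref{l:key} with $\eta=\overline Y_t^{\lambda,x,u}$ gives
\[
\lambda\overline Y_0^{\lambda,x,u}\ge\cE^u\Big[\int_0^t\lambda e^{-\lambda s}h_\varphi(X_s)ds\Big]-Me^{-\lambda t}-2\lambda\|\varphi\|.
\]
We approximate the integral in $L^2$ by Riemann sums and use \eqref{super} and homogeneity. This shows that the first term on the right is at least
\[
\int_0^t\lambda e^{-\lambda s}\cE^u[h_\varphi(X_s)]ds\ge(1-e^{-\lambda t})\inf_{s\ge0}S_sh_\varphi(x).
\]
Letting $t\to\infty$ and minimizing over $u$, we get $w_\lambda\ge\inf_{s\ge0}S_sh_\varphi-2\lambda\|\varphi\|$. As $\varphi$ is arbitrary, the claim follows.

\textbf{Step 2.} Let $w$ be an accumulation point and let $\epsilon>0$. Choose $\lambda$ with $\|w_\lambda-w\|\le\epsilon$. Proposition \ref{p:smooth} provides $\varphi$ with $h_\varphi\ge w-2\epsilon$ on $\tb$. By Lemma \ref{l:sub},
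\[
S_th_\varphi\ge S_tw-2\epsilon\ge w-2\epsilon\quad\text{for all }t\ge0.
\]
Hence $w_0\ge w$, and $w=w_0$ by Step 1. The last assertion follows from Lemma \ref{l:lip} and the Arzel\`a--Ascoli theorem.
\end{proof}

The finite horizon averages have the same limit, as they do for $z$-independent costs \cite{BLQR}.

\begin{corollary}\label{c:ces}
Under (H1)--(H3) and \eqref{R}, $\frac1T\inf_{u\in\cU}G_{0,T}^{0,x,u}[0]\to w_0(x)$ as $T\to\infty$, uniformly on $\tb$.
\end{corollary}

\begin{proof}
Write $\cT_t=\cT_t^0$ and $\delta_\lambda=\|w_\lambda-w_0\|$. The operators $\cT_t$ commute with constants. By \eqref{super} and Lemma \ref{l:sub},
\[
\cT_t(f+cw_0)\ge\cT_tf+cw_0,\qquad f\in C(\tb),\ c\ge0.
\]
By \eqref{lin}, $G_{0,\Delta}^{0,x,u}[\eta]-G_{0,\Delta}^{\lambda,x,u}[\eta]=\EQ\int_0^\Delta\lambda G_{s,\Delta}^{\lambda,x,u}[\eta]ds$. Taking $\eta=V_\lambda(X_\Delta)$ and using Lemma \ref{l:dpp} and \eqref{est}, we find, for fixed $\lambda$,
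\[
\|\cT_\Delta V_\lambda-V_\lambda-\Delta w_0\|\le r_\Delta:=\Delta\delta_\lambda+o(\Delta).
\]
Hence, for $c\ge0$,
\[
\cT_\Delta(V_\lambda+cw_0)\ge V_\lambda+(c+\Delta)w_0-r_\Delta,\qquad\cT_\Delta(V_\lambda-cw_0)\le V_\lambda-(c-\Delta)w_0+r_\Delta.
\]
We iterate $n$ times with $\Delta=T/n$ and let $n\to\infty$. This gives
\[
\cT_TV_\lambda\ge V_\lambda+Tw_0-T\delta_\lambda,\qquad\cT_T(V_\lambda-Tw_0)\le V_\lambda+T\delta_\lambda.
\]
The first inequality yields $\frac1T\cT_T0\ge w_0-\delta_\lambda-2M/(\lambda T)$ for every $\lambda>0$. The second, with $\lambda=1/T$, yields $\frac1T\cT_T0\le w_0+3\delta_{1/T}$.
\end{proof}

The radial monotonicity condition (H5) of \cite{LZ} requires $H(x,lp,lA)\ge H(x,p,A)$ for all $l\ge1$. By continuity it implies
\begin{equation}\label{H50}
H(x,p,A)\ge H(x,0,0)\quad\text{for all }x\in\tb\text{ and all }p,A,\tag{H5$_0$}
\end{equation}
that is, $h_\varphi\le m$ on $\tb$ for every $\varphi$. In this case the supremum in Theorem \ref{th:main} is attained at $\varphi=0$. In general it is not: for $b=-x$, $\sigma=0$ and $\psi=-(|x|\wedge1)$ on $[-1,1]$, the limit is $0$, whereas $\inf_tS_tm(x)=-|x|$. We now show that under \eqref{H50} the weaker condition \eqref{R0} is enough.

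\begin{theorem}\label{th:rest}
Assume (H1)--(H3), \eqref{H50} and \eqref{R0}, and suppose that $\psi_\infty$ is continuous. Then, uniformly on $\tb$,
\[
\lim_{\lambda\to0}\lambda V_\lambda(x)=\inf_{t\ge0,\,u\in\cU}\cE^u\big[\min_{v\in U}\psi(X_t^{x,u},0,v)\big].
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Proposition \ref{p:smooth} and \eqref{H50} give $w_\lambda\le m$ on $\tb$. By Lemma \ref{l:sub}, every accumulation point $w$ satisfies $w\le S_tw\le S_tm$ for all $t$. In view of Lemma \ref{l:lip}, it remains to prove that $w_\lambda\ge\inf_tS_tm$ for every $\lambda$.

\textbf{Step 2.} We show that $S_tm\le m$. The driver $\psi_\infty$ satisfies (H2), so $(S_t)$ is a semigroup on $C(\tb)$. Let $f\in C^2(\R^N)$ and $x\in\tb$. By \eqref{H50} and \eqref{R0},
\[
m(x)\ge h_f(x)\ge m(x)+\min_{v\in U}\big\{\cL^vf(x)+\psi_\infty(Df(x)\sigma(x,v),v)\big\}.
\]
So the expression in braces is nonpositive for some $v$. We use this $v$ as a constant control in \eqref{ito}, written for the driver $\psi_\infty$ and $\lambda=0$. With \eqref{est} this gives $S_\Delta f\le f+o(\Delta)$, uniformly on $\tb$. Iterating with $\Delta=t/n$ and letting $n\to\infty$, we get $S_tf\le f$. By uniform approximation, $S_tm\le m$.

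\textbf{Step 3.} Fix $\lambda>0$ and $\Delta\in(0,1]$, and put $q=e^{-\lambda\Delta}$. We apply Lemma \ref{l:key} with $\varphi=0$ and $\eta=V_\lambda(X_\Delta)$, together with Lemma \ref{l:dpp}(i). Since $m$ is Lipschitz, \eqref{lin} and \eqref{est} allow us to replace $m(X_s)$ by $m(x)$, and we obtain
\[
w_\lambda\ge qS_\Delta w_\lambda+(1-q)m-C\lambda\Delta^{3/2}.
\]
By Step 2 and induction, $w_\lambda\ge S_{n\Delta}m-c_n$, where $c_0=2M$ and $c_{n+1}=qc_n+C\lambda\Delta^{3/2}$. Letting $n\to\infty$ gives
\[
w_\lambda\ge\inf_{t\ge0}S_tm-\frac{C\lambda\Delta^{3/2}}{1-q}.
\]
The last term tends to $0$ with $\Delta$.
\end{proof}

\begin{remark}
By Remark \ref{r:ex}, Theorem \ref{th:rest} gives \eqref{LZformula} for every positively homogeneous Lipschitz $g$. It also turns the inequality of \cite[Theorem 4.3]{LZ} into an equality for all drivers satisfying \eqref{R0}, in particular for those concave in $z$. The continuity of $\psi_\infty$ follows there from the assumption (H6) of that theorem.
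\end{remark}

\section{Necessity of the conditions}

Let $g:\R^d\to\R$ be Lipschitz with constant $K_z$, and let $g_\infty(z)=\limsup_{l\to\infty}g(lz)/l$. By a \emph{$g$-system} we mean data $(N,U,\theta,b,\sigma,\psi_1)$, with $\tb$ invariant, such that (H1)--(H3) hold for $\psi(x,z,u)=\psi_1(x,u)+g(z)$. For such drivers $\psi_\infty=g_\infty$, and \eqref{R} and \eqref{R0} are conditions on $g$ alone.

\begin{theorem}\label{th:sharp}
{\rm(i)} $\lambda V_\lambda$ converges on $\tb$ as $\lambda\to0$ for every $g$-system if and only if
\[
g(z+z')\ge g(z)+g_\infty(z')\quad\text{for all }z,z'\in\R^d.
\]
{\rm(ii)} $\lambda V_\lambda$ converges on $\tb$ for every $g$-system satisfying \eqref{H50} if and only if
\[
g(z)\ge g(0)+g_\infty(z)\quad\text{for all }z\in\R^d.
\]
In either case the convergence is uniform if the condition holds. If it fails, there is a counterexample with $N=3$, $U=[0,1]^3$ and $b,\sigma,\psi_1$ bounded and Lipschitz in $(x,u)$.
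\end{theorem}

Sufficiency is contained in Theorems \ref{th:main} and \ref{th:rest}. For necessity we first select the scales at which the failure of \eqref{R} can be seen.

\begin{lemma}\label{l:scales}
Suppose that $g$ violates \eqref{R}. Then there exist $z_0,z_1\in\R^d$, $\gamma>0$, $\beta\in[-L,L]$ with $L:=K_z|z_1|$, a compact set $J\subset[0,1]$ containing $0$, and positive sequences $\lambda_n\to0$, $\mu_n\to0$, $\epsilon_n\in J$ with $s_n:=\epsilon_n/\lambda_n\ge1$, such that the function
\[
\Gamma(z,s):=g(z+sz_1)-g(z)+\beta s
\]
satisfies
\begin{itemize}
\item[\rm(a)] $\Gamma(z_0,s_n)\le-\gamma s_n$ for all $n$;
\item[\rm(b)] $\liminf_{n\to\infty}\inf\{\Gamma(z,\epsilon/\mu_n):\epsilon\in J,\ |z|\le|z_0|\}\ge0$.
\end{itemize}
If $g$ violates \eqref{R0}, one can take $z_0=0$.
\end{lemma}

\begin{proof}
Suppose first that $a_-:=\liminf_{l\to\infty}g(lz_1)/l<a_+:=g_\infty(z_1)$ for some $z_1$. Take $z_0=0$, $\beta=-(a_-+a_+)/2$, $\gamma=(a_+-a_-)/4$, $J=\{0,1\}$ and $\epsilon_n=1$. Choose $\lambda_n$ and $\mu_n$ so that $\lambda_ng(z_1/\lambda_n)\to a_-$ and $\mu_ng(z_1/\mu_n)\to a_+$. Then $\Gamma(0,s_n)/s_n\to-2\gamma$ and $\Gamma(0,1/\mu_n)\to+\infty$. Both (a) and (b) hold after finitely many terms are discarded.

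Otherwise $g(lz)/l$ converges for every $z$. Choose $z_0,z_1$ with $a_-:=g(z_0+z_1)-g(z_0)<a_+:=g_\infty(z_1)$, taking $z_0=0$ if \eqref{R0} fails. Put $\beta=-(a_-+a_+)/2$ and $\gamma=(a_+-a_-)/2$. Then $\Gamma(z_0,1)=-\gamma$ and $|\Gamma(z,s)|\le2Ls$. Moreover, $\Gamma(z,s)/s\to\gamma$ as $s\to\infty$, uniformly for $|z|\le|z_0|$. Take
\[
\lambda_n=\epsilon_n=2^{-n^2},\qquad J=\{0\}\cup\{\epsilon_n:n\ge1\},\qquad\mu_n=2^{-n^2-n}.
\]
Then $s_n=1$, which gives (a). For $\epsilon\in J$ we have either $\epsilon/\mu_n\ge2^n$ or $\epsilon/\mu_n\le2^{-n}$, which gives (b).
\end{proof}

The idea of the example is as follows. A fast coordinate $x_3$ produces the value $z_0$ of the variable $Z$. By moving two slow coordinates at speed $u_1$, the controller can add $(u_1/\lambda)z_1$ to it. Speeds outside $J$ are penalized, so this is profitable along $\lambda_n$ but not along $\mu_n$.

Let $\tb=[0,2]^2\times[-4,4]$, with $\theta$ its interior, and let $x^*=(1,1,0)$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the canonical basis of $\R^3$, let $B_R$ be the closed ball of radius $R$ about the origin, and let $P_R$ be the projection onto $B_R$. Put $\hat z_0=z_0/|z_0|$, or $\hat z_0=0$ if $z_0=0$. We define
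\begin{gather*}
q(x)=x_2^2-3x_2+3,\qquad F(x)=-x_1q(x),\qquad\tau(x)=(x_3\wedge4)\vee(-4),\\
\rho(x)=1\wedge(4-|x|)^+,\qquad\kappa(x)=(1-2|x-x^*|)^+,\qquad\Lambda=\min\{L\kappa,\ \beta+L(1-\kappa)\}.
\end{gather*}
Note that $q\ge3/4$ and that $\kappa$ is supported in $B_2$. Since $|\beta|\le L$,
\begin{equation}\label{Lam}
|\Lambda|\le L\kappa,\qquad|\Lambda-\beta|\le L(1-\kappa).
\end{equation}
For $u=(u_1,u_2,u_3)\in U=[0,1]^3$ and a constant $C>0$, set
\begin{align*}
b(x,u)&=-C\big(u_1P_2x+u_2(P_5x-P_2x)\big)-u_3\tau(x)\mathbf e_3-\frac{u_1\Lambda(x)+2L\,{\rm dist}(u_1,J)\kappa(x)}{q(x)}\,\mathbf e_1,\\
\sigma(x,u)&=-u_1\frac{\kappa(x)}{q(x)}\,\mathbf e_1z_1+u_2\rho(x)\,\mathbf e_3\hat z_0,\\
\psi_1(x,u)&=F(x)-|z_0|\,b_3(x,u)-g(u_2\rho(x)z_0).
\end{align*}
Here $b_3$ is the third component of $b$. The last formula is used for $x\in\tb$, and $\psi_1$ is extended to $\R^3$ by composing with the projection onto $\tb$. The first term of $b$ equals $-C\alpha(x,u)x$, where $\alpha\ge0$ is bounded and $\alpha=u_1$ on $B_2$.

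\begin{lemma}\label{l:adm}
For $C$ large enough these data form a $g$-system, with $b,\sigma,\psi_1$ bounded and Lipschitz in $(x,u)$. If $z_0=0$, the system satisfies \eqref{H50}.
\end{lemma}

The verification is in the Appendix. We fix such a $C$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
By Lemmas \ref{l:scales} and \ref{l:adm}, it suffices to show that $w_\lambda(x^*)$ has no limit for the system above.

\textbf{Step 1.} Let $\Phi(x)=F(x)/\lambda+|z_0|x_3$. We have
\[
\partial_1F=-q,\qquad-DF(x)\,x=3x_1(x_2-1)^2,\qquad D\Phi\,\sigma=u_2\rho z_0+\frac{u_1}{\lambda}\kappa z_1.
\]
The second row and column of $\sigma\sigma^*$ vanish, and all other entries of $D^2\Phi$ vanish. Hence ${\rm tr}(\sigma\sigma^*D^2\Phi)=0$, and on $\tb$
\begin{equation}\label{APhi}
\cA^u\Phi-F=\frac{3C\alpha}{\lambda}x_1(x_2-1)^2+\frac{2L\kappa}{\lambda}\,{\rm dist}(u_1,J)+Q\Big(x,u_2\rho z_0,\frac{u_1}\lambda\Big),
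\end{equation}
where
\[
Q(x,z,s):=s\Lambda(x)+g(z+s\kappa(x)z_1)-g(z).
\]
If $\Lambda(x)=L\kappa(x)$, then $Q\ge0$. Otherwise $\Lambda(x)=\beta+L(1-\kappa(x))$, and then $Q\ge\Gamma(z,s)$, because $|g(z+s\kappa z_1)-g(z+sz_1)|\le sL(1-\kappa)$. Combined with \eqref{Lam}, this gives, for $s\ge0$,
\begin{equation}\label{Qb}
\min\{0,\Gamma(z,s)\}\le Q(x,z,s)\le\Gamma(z,s)+4L|x-x^*|s.
\end{equation}

\textbf{Step 2.} We treat the sequence $\mu_n$. By \eqref{Lam}, $Q$ is $2L\kappa(x)$-Lipschitz in $s$. If $\epsilon$ is a point of $J$ nearest to $u_1$, then \eqref{APhi} and \eqref{Qb} give, on $\tb$,
\[
\cA^u\Phi-F\ge Q(x,u_2\rho z_0,\epsilon/\lambda)\ge\min\{0,\Gamma(u_2\rho z_0,\epsilon/\lambda)\}.
\]
Also $|\lambda\Phi-F|\le4|z_0|\lambda$ and $\lambda\Phi(x^*)=-1$. Lemma \ref{l:ver} and property (b) imply
\begin{equation}\label{low}
\liminf_{n\to\infty}w_{\mu_n}(x^*)\ge-1.
\end{equation}

\textbf{Step 3.} Now let $\lambda=\lambda_n$. Fix $r\in(0,\frac12]$ with $4Lr+5Cr^2\le\gamma/3$. For $\delta>0$ put
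\[
\Psi(x)=\Phi(x)+\frac\delta\lambda\big((x_1-1)^2+(x_2-1)^2\big)+\delta x_3^2.
\]
Then $\lambda\Psi(x^*)=-1$ and, on $\tb$,
\begin{equation}\label{Psi}
\lambda\Psi\ge F+\delta\big((x_1-1)^2+(x_2-1)^2\big)-4|z_0|\lambda.
\end{equation}

If $|x-x^*|\le r$, take $u=(\epsilon_n,1,0)$. Here $\alpha=\epsilon_n$, $\rho=1$ and $x_1\le3/2$. So \eqref{APhi}, \eqref{Qb} and property (a) give
\[
\cA^u\Phi-F\le(5Cr^2+4Lr-\gamma)s_n\le-\tfrac23\gamma s_n.
\]
At such points the first two rows of $b$ and $\sigma$ are $O(\epsilon_n)$, and the third rows are bounded. Since $s_n\ge1$, it follows that $|\cA^u\Psi-\cA^u\Phi|\le c'\delta s_n$, with $c'>0$ independent of $n$, $x$ and $\delta$. We fix $\delta=\gamma/(3c')$ and obtain $\cA^u\Psi\le F-\gamma/3$.

If $x\in\tb$ and $|x-x^*|>r$, take $u=(0,0,1)$. Then $b=-x_3\mathbf e_3$ and $\sigma=0$, so $\cA^u\Psi=F-2\delta x_3^2$. By \eqref{Psi}, $\cA^u\Psi-\lambda\Psi\le-\delta r^2+4|z_0|\lambda$.

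In both cases $h_\Psi-\lambda\Psi\le-\min\{\gamma/3,\delta r^2\}+4|z_0|\lambda$. Lemma \ref{l:ver} yields
\[
\limsup_{n\to\infty}w_{\lambda_n}(x^*)\le-1-\min\{\gamma/3,\delta r^2\}.
\]
Together with \eqref{low}, this shows that $w_\lambda(x^*)$ does not converge.
\end{proof}

\begin{remark}
The theorem applies to $g(z)=|z|$, the driver of robust control under a bounded drift ambiguity. The counterexample satisfies all the assumptions of \cite[Theorem 4.1]{LZ}. So the uniqueness of the accumulation point, which holds for $z$-independent costs \cite{BLQR} and is invoked in the remark following that theorem, does not extend to general drivers. Our conditions are necessary for convergence over the stated classes of systems. An individual system may of course have a limit without them, as happens under (H5).
\end{remark}

\section{Appendix: Proof of Lemma \ref{l:adm}}

The functions $b,\sigma,\psi_1$ are bounded and Lipschitz in $(x,u)$. This gives (H1), (H2) and the second inequality of (H3) with $v=u$.

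\textbf{Invariance.} The second coordinate solves $dX^2=-C\alpha X^2dt$, so it stays in $[0,2]$. Outside $[\frac12,\frac32]$ the first coordinate has no noise and has drift $-C\alpha X^1$, so it cannot leave $[0,2]$. Where $|x_3|\ge4$, the third coordinate has no noise and its drift does not point outwards. Hence $\tb$ is invariant.

\textbf{Nonexpansivity.} Off two spheres, the maps $P_2$ and $P_5-P_2$ are $C^1$ with symmetric nonnegative Jacobian matrices. The Jacobian of $P_2$ is the identity inside $B_2$. On $B_4\setminus B_3$ the Jacobian of $P_5-P_2$ has eigenvalues $1$ and $1-2/|x|\ge1/3$.

Given $x,x'\in\R^3$, let $l_1$ and $l_2$ be the lengths of the parts of the segment $[x,x']$ lying in $B_2$ and in $B_4\setminus B_3$, respectively. The functions $\kappa/q$ and $\Lambda/q$ are Lipschitz and vanish outside $B_2$. The function $\rho$ is Lipschitz and varies only in $B_4\setminus B_3$. Moreover, ${\rm dist}(u_1,J)\le u_1$, and $\tau$ is a nondecreasing function of $x_3$. Integrating along the segment, we find a constant $c$, independent of $C$, such that
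\begin{align*}
\langle x-x',b(x,u)-b(x',u)\rangle&\le-\Big(\frac C3-c\Big)(u_1l_1+u_2l_2)|x-x'|,\\
|\sigma(x,u)-\sigma(x',u)|&\le c(u_1l_1+u_2l_2)\le c|x-x'|.
\end{align*}
Thus the first inequality of (H3) holds with $v=u$ as soon as $C\ge3c(1+c+K_z)$.

\textbf{The case $z_0=0$.} Here $\psi(x,0,u)=F(x)$ on $\tb$ for all $u$, and $b$ and $\sigma$ vanish at $u=(0,0,0)$. Therefore $H(x,p,A)\ge-F(x)=H(x,0,0)$ on $\tb$, which is \eqref{H50}.\qed

\begin{thebibliography}{99}
\bibitem{BG} V.~S. Borkar, V. Gaitsgory, Linear programming formulation of long run average optimal control problem, arXiv:1805.02311.

\bibitem{BGQ} R. Buckdahn, D. Goreac, M. Quincampoix, Existence of asymptotic values for nonexpansive stochastic control systems, Appl. Math. Optim. 70 (2014), 1--28.

\bibitem{BL} R. Buckdahn, J. Li, Stochastic differential games and viscosity solutions of Hamilton--Jacobi--Bellman--Isaacs equations, SIAM J. Control Optim. 47 (2008), 444--475.

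\bibitem{BLQR} R. Buckdahn, J. Li, M. Quincampoix, J. Renault, Representation formulas for limit values of long run stochastic optimal controls, SIAM J. Control Optim. 58 (2020), 1846--1873.

\bibitem{BLZ} R. Buckdahn, J. Li, N. Zhao, Representation of limit values for nonexpansive stochastic differential games, J. Differential Equations 276 (2021), 187--227.

\bibitem{CQ} P. Cannarsa, M. Quincampoix, Vanishing discount limit and nonexpansive optimal control and differential games, SIAM J. Control Optim. 53 (2015), 1789--1814.

\bibitem{EPQ} N. El Karoui, S. Peng, M.~C. Quenez, Backward stochastic differential equations in finance, Math. Finance 7 (1997), 1--71.

\bibitem{K} N.~V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{LZ} J. Li, N. Zhao, Representation of asymptotic values for nonexpansive stochastic control systems, Stochastic Process. Appl. 129 (2019), 634--673; arXiv:1708.02335.

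\bibitem{P} S. Peng, BSDE and stochastic optimizations, in: J. Yan, S. Peng, S. Fang, L. Wu, Topics in Stochastic Analysis, Science Press, Beijing, 1997.

\bibitem{Pg} S. Peng, Backward SDE and related $g$-expectation, in: Backward Stochastic Differential Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 141--159.

\bibitem{QR} M. Quincampoix, J. Renault, On the existence of a limit value in some nonexpansive optimal control problems, SIAM J. Control Optim. 49 (2011), 2118--2132.

\bibitem{V} G. Vigeral, A zero-sum stochastic game with compact action sets and no asymptotic value, Dyn. Games Appl. 3 (2013), 172--186.

\bibitem{Z} B. Ziliotto, Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample, J. Math. Pures Appl. 128 (2019), 330--338.
\end{thebibliography}

\end{document}
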